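# Random pinning model with summable correlations: Harris criterion and sharp critical point shift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the pinning model in a stationary Gaussian environment whose covariances are only assumed to be absolutely summable, with sum $\Upsilon$. For a return exponent $\alpha\in(0,1)$ and $\Upsilon>0$, we prove that weak disorder shifts the critical point if and only if the intersection of two independent renewals is recurrent. We also determine the shift. It agrees with that of i.i.d. disorder of variance $\Upsilon$, to leading order if $\alpha\in(\frac12,1)$ and on the logarithmic scale if $\alpha=\frac12$. Under additional conditions on the covariances, which finite range correlations with $\Upsilon>0$ satisfy, relevance holds at every temperature.

## 1. Introduction

Consider a renewal process $\tau=\{0=\tau_0<\tau_1<\dots\}$ with law $P$ and
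$$K(n)=P(\tau_1=n)=L(n)n^{-(1+\alpha)}>0,\qquad \textstyle\sum_{n\ge1}K(n)=1,$$
where $\alpha>0$ and $L$ is slowly varying. Put
$$u(n)=P(n\in\tau),\qquad U(n)=\sum_{k=0}^nu(k),\qquad D(n)=\sum_{k=0}^nu(k)^2 .$$
The intersection of two independent copies of $\tau$ is recurrent exactly when $D(\infty)=\infty$. This holds for $\alpha>\frac12$, fails for $\alpha<\frac12$, and means $\sum 1/(nL(n)^2)=\infty$ for $\alpha=\frac12$.

The environment $\omega$ is a centered stationary Gaussian sequence with law $\mathbb P$ and covariances $\rho_k=\mathbb E\omega_0\omega_k$, with $\rho_0=1$. Our standing assumption is $\sum|\rho_k|<\infty$. We write $f(\vartheta)=\sum_{k\in\mathbb Z}\rho_ke^{ik\vartheta}$ and $\Upsilon=f(0)\ge0$. With $\delta_n=\mathbf 1_{\{n\in\tau\}}$, the partition function and the free energies are
$$Z_n=E\big[e^{\sum_{k=1}^n(\beta\omega_k+h)\delta_k}\delta_n\big],\qquad F(\beta,h)=\lim\tfrac1n\mathbb E\log Z_n,\qquad F^a(\beta,h)=\lim\tfrac1n\log\mathbb EZ_n .$$
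The limits exist [3, 16]. They vanish up to the critical points $h_c(\beta)$ and $h_c^a(\beta)$ respectively, and are positive beyond. We study the shift $\Delta_c(\beta)=h_c(\beta)-h_c^a(\beta)\ge0$.

For i.i.d. disorder, let $F^{\rm iid}(\beta,\Delta)$ be the free energy at $h=-\beta^2/2+\Delta$, let $\Delta_c^{\rm iid}$ be the shift, and put $F_0=F^{\rm iid}(0,\cdot)$. The shift vanishes for small $\beta$ if $D(\infty)<\infty$ [1, 19]. Otherwise it is positive for all $\beta>0$ [2, 9, 4]. Berger and Lacoin [4] found its logarithmic asymptotics for $\alpha=\frac12$. For $\alpha\in(\frac12,1)$ it is known [2, 9], see [8, Sections 1–2], that
$$\Delta^{\rm iid}_c(\beta)\asymp1/U(\ell)\quad\text{when }\beta\to0\text{ and }\beta^2D(\ell)\asymp1.\tag{1.1}$$
Under a mild regularity condition on $u$, Caravenna, Toninelli and Torri [8] proved $\Delta_c^{\rm iid}(\beta)\sim m_\alpha\tilde L_\alpha(1/\beta)\beta^{2\alpha/(2\alpha-1)}$, with $\tilde L_\alpha$ slowly varying.

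Finite range correlations were treated by Poisat. He proved irrelevance when $D(\infty)<\infty$ in [14]. In [15] he proved $\Delta_c(\beta)>0$ for $\alpha\in(\frac12,1)$, without a rate, and $\Delta_c(\beta)\ge a\beta^2$ for $\alpha>1$ and $\beta\le 1$. The change of measure used there gives a penalty proportional to $\Upsilon$, so it needs $\Upsilon>0$. Marginal relevance is not covered.

For infinite range, Berger [3] proved a smoothing inequality, and the annealed exponent was found in [3, 16] when $\sum k|\rho_k|<\infty$. The criterion for the shift is left open in [3] even under that condition, and irrelevance is still listed as open in [18]. When $E\tau_1<\infty$ and $\min f>0$, Berger and Poisat [5] proved $\Delta_c(\beta)\sim\frac{\Upsilon\beta^2}{2E\tau_1}\frac{\alpha}{1+\alpha}$. A hierarchical analogue is treated in [6].

## 2. Results

The first three theorems need no decay of the correlations beyond summability.

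**Theorem 2.1.** *Assume $D(\infty)<\infty$ and let $\varepsilon\in(0,1)$. There are $\beta_0,\Delta_0>0$ such that for $\beta\le\beta_0$ and $0<\Delta\le\Delta_0$,*
$$F_0((1-\varepsilon)\Delta)\le F(\beta,h_c^a(\beta)+\Delta)\le F^a(\beta,h^a_c(\beta)+\Delta)\le F_0((1+\varepsilon)\Delta).$$
*In particular $\Delta_c(\beta)=0$, and both critical exponents equal $1/\alpha$.*

**Theorem 2.2.** *Let $\alpha\in(\frac12,1)$ and $\beta\to0$. If $\Upsilon>0$, then $\Delta_c(\beta)\sim\Delta_c^{\rm iid}(\sqrt\Upsilon\beta)$. If $\Upsilon=0$, then $\Delta_c(\beta)=o(\Delta_c^{\rm iid}(\beta))$.*

Under the condition of [8], and for $\Upsilon>0$, this gives $\Delta_c(\beta)\sim m_\alpha\tilde L_\alpha(1/\beta)(\Upsilon\beta^2)^{\alpha/(2\alpha-1)}$.

**Theorem 2.3.** *Let $\alpha=\frac12$, $D(\infty)=\infty$ and $\Upsilon>0$. Then $\Delta_c(\beta)>0$ for small $\beta>0$, and $\ell(\beta)=\min\{n:U(n)\Delta_c(\beta)\ge1\}$ satisfies $\Upsilon\beta^2D(\ell(\beta))\to1$. In particular, if $L(n)\to c_K\in(0,\infty)$, then*
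$$\lim_{\beta\to0}\beta^2\log\Delta_c(\beta)=-2\pi^2c_K^2/\Upsilon .$$

**Theorem 2.4.** *We have $\Delta_c(\beta)>0$ for every $\beta>0$ in each of the following cases:*

- *(i) $\alpha>\frac12$, $\Upsilon>0$ and $\sum_{k\ge1}\sup_{j\ge k}|\rho_j|<\infty$;*
- *(ii) $\alpha>\frac12$ and $\sum_{k>R}|\rho_k|=o(R^{-1/2})$, with no condition on $\Upsilon$;*
- *(iii) $\alpha=\frac12$, $D(\infty)=\infty$, $\Upsilon>0$ and $\sum k|\rho_k|<\infty$.*

Thus, for $\Upsilon>0$, the condition $D(\infty)=\infty$ characterizes relevance at weak disorder for all summable correlations and all $\alpha\in(0,1)$. If also $\sum k|\rho_k|<\infty$, it characterizes relevance at all temperatures, for every $\alpha>0$.

**Remark 2.1.** We do not prove relevance at large $\beta$, or for $\Upsilon=0$, outside the cases of Theorem 2.4. Nor do we find the size of the shift when $\alpha=1$ and $E\tau_1=\infty$.

The main obstacle is that the annealed model has no renewal structure, and its interaction across a point is unbounded. We show that this interaction is controlled by the overlap of two renewals, and that it is negligible up to the scale at which disorder becomes visible. The proof is a bootstrap in the style of the lace expansion [17]. We then use Kahane's inequality [12] to make the disorder independent between blocks. The block comparison of Section 5 is in the spirit of [8]. We also use fractional moments [9], rare stretches [11], and the multilinear test function of [4].

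## 3. Definitions and notations

Except in Section 7.1, $\alpha\in(0,1)$. Then $u(n)\sim\frac{\alpha\sin\pi\alpha}{\pi}n^{\alpha-1}/L(n)$ by [10]. Consequently
$$u(m)\le Cu(n)\ \ (m\ge n/3),\qquad K(m)\ge cK(n)\ \ (m\le n),\qquad U(n)\asymp nu(n)\asymp\frac1{nK(n)} .$$
We use Potter's bounds and Karamata's theorems [7] freely. Intervals are sets of integers, and $\bar K(n)=P(\tau_1>n)$. The law of the renewal bridge from $x$ to $y$, seen as a subset of $(x,y]$, is $P_{x,y}$.

The *gaps* of a finite set $\sigma\subset\mathbb N$ are the increments of $\sigma\cup\{0\}$. Given $b\in\mathbb R$ and $J=(J_k)_{k\ge1}$, define
$$w(\sigma)=e^{b|\sigma|}\prod_{\text{gaps }t}K(t)\ \exp\Big(\sum_{s<s'\in\sigma}J_{s'-s}\Big),\qquad G(A)=\sum_{\sigma\supset A,\ \max\sigma=\max A}w(\sigma).$$
Put $G(n)=G(\{n\})$, $G(0)=1$ and $u(A)=\prod_{\text{gaps }t}u(t)$. The probability $w/G(n)$ on $\{\max\sigma=n\}$ is $\nu_n$, and its translate to $(x,y]$ is $\nu_{x,y}$.

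For a Gaussian field $\xi$, let $\xi(\sigma)=\sum_{s\in\sigma}\xi_s$ and $\mathcal E_\xi(\sigma)=\exp(\beta\xi(\sigma)-\frac{\beta^2}2\operatorname{Var}\xi(\sigma))$. With $J=\beta^2\rho$ and $b=h+\beta^2/2$,
$$Z_n=\sum_{\max\sigma=n}w(\sigma)\mathcal E_\omega(\sigma).$$
Finally, $O_k=|\sigma\cap(\sigma'-k)|$ denotes an overlap of two sets, and
$$\theta_\ell(J)=\sum_{k\ge1}|J_k|D(k\wedge\ell),\qquad 1\le\ell\le\infty .$$

## 4. The annealed model

### 4.1. Overlap estimates

Call a measure $m$ on subsets of $(x,y]$ *$C_0$-regular* if $m(\sigma\supset A)\le C_0^{|A|}P_{x,y}(\tau\supset A)$ for all $A\subset(x,y]$. Its mass is then at most $1$. For a window $W=(a_0,a']\subset(x,y]$ and $B=\{a_1<\dots<a_k\}\subset W$, put
$$q_W(B)=\prod_{i=1}^kC\,[u(a_i-a_{i-1})+u(a'-a_i)].$$

**Lemma 4.1.** *Let $m$ be $C_0$-regular and $C=C(C_0)$ large. For disjoint windows $W_j$, sets $B_j\subset W_j$ and $p\in\{1,2\}$,*
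$$m\Big(\sigma\supset\bigcup B_j\Big)\le\prod_jq_{W_j}(B_j),\qquad\sum_{|B|=k}q_W(B)^p\le\Big(C'\sum_{n\le|W|}u(n)^p\Big)^k.\tag{4.1}$$

*Proof.* With $a_0=x$, the bridge contains $a_1<a_2<\dots$ with probability $\prod_i u(a_i-a_{i-1})u(y-a_i)/u(y-a_{i-1})$. We have $u(s)u(t)\le Cu(s+t)[u(s)+u(t)]$. Shortening the two distances to the ends of the window costs a constant factor. For the second bound, sum successively over $a_k,\dots,a_1$. ∎

Expand $(1+\mu)^{|X|}=\sum_{B\subset X}\mu^{|B|}$. For independent regular sets in intervals of length at most $\ell$, we get
$$Ee^{\lambda|\sigma\cap W|/U(|W|)}\le C(\lambda),\qquad Ee^{\lambda O_k}\le(1-C\lambda D(\ell))^{-1}\ \text{ if }C\lambda D(\ell)<1.\tag{4.2}$$
If $\alpha>\frac12$, then also $Ee^{\lambda O_k/D(\ell)}\le C(\lambda)$ for every $\lambda$. To reach large $\lambda$, cut the window into a fixed large number of pieces and use that $U$, respectively $D$, has positive index.

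**Lemma 4.2.** *Let $m_1,\dots,m_r$ be $C_0$-regular on disjoint intervals $I_1<\dots<I_r$ of length at most $\ell$. Let $V=\sum_{i<j}\sum_{s\in\sigma_i,s'\in\sigma_j}|J_{s'-s}|$ and $\theta=\theta_\ell(J)$. There is $C_1=C_1(C_0)$ such that, if $C_1\theta\le1$,*
$$\int(e^V-1)\,d(m_1\otimes\dots\otimes m_r)\le e^{C_1\theta r}-1 .$$

*Proof.* Declare each interval a source or a target by a fair coin. Let $X_k$ count the pairs $(s,s+k)$ with $s\in\sigma_i$, $s+k\in\sigma_j$, $I_i$ a source and $I_j$ a target. Put $\lambda_k=4\theta/D(k\wedge\ell)$. Then $V$ is the average of $\lambda_kX_k$ over the coins and over $k$, chosen with probability $|J_k|D(k\wedge\ell)/\theta$. By convexity it suffices to treat one $\lambda_kX_k$.

There are at most $2r$ nonempty windows $I_i\cap(I_j-k)$ with $i<j$. They are disjoint and have length at most $k\wedge\ell$. Expand $e^{\lambda_kX_k}$ and apply (4.1) in each source and each target. Every window contributes at most $\sum_B(e^{\lambda_k}-1)^{|B|}q_W(B)^2\le(1-C\theta)^{-1}$. The term in which all the sets $B$ are empty cancels the $-1$. ∎

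### 4.2. The critical partition function

**Proposition 4.3.** *There is a function $\epsilon(\theta)$, tending to $0$ with $\theta$, with the following property. If $J$ has finite support and $\theta=\theta_\infty(J)$ is small, there is $b$ with $|b|\le\epsilon(\theta)$ such that*
$$e^{-\epsilon(\theta)|A|}u(A)\le G(A)\le e^{\epsilon(\theta)|A|}u(A)\quad\text{for all finite }A\subset\mathbb N.$$
*In particular the laws $\nu_n$ are $2$-regular.*

*Proof.* We will fix a large constant $M$ and then take $\theta$ small. In Steps 1–3, assume $b\ge-1$ and $G(n)\le Mu(n)$ for all $n$. Taking $n=1$ gives $e^b\le M$.

*Step 1: $G(A)\le(2M)^{|A|}u(A)$.* We use induction on $\max A$. Let $A$ have gaps $n_1,\dots,n_r$ with $r\ge2$, and cut $\sigma$ at the points of $A$. By induction, $w/(2Mu(n_i))$ is $2M$-regular on the $i$-th piece. Cauchy–Schwarz and Lemma 4.2 give
$$G(A)\le\Big(\prod G(n_i)\Big)^{1/2}\Big((2M)^re^{2C_1\theta r}u(A)\Big)^{1/2}\le(2M)^ru(A).$$

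*Step 2: a differential inequality.* Let $\kappa(t)=tK(t)$. Write $n$ as the sum of the gaps of $\sigma$, and cut $\sigma$ at a gap $(x,x+t]$. The weight factorizes up to $e^H$, where $|H|\le V+2\theta$. Hölder's inequality, the bound $|e^H-1|^4\le e^{4|H|}-1$ and Lemma 4.2 give
$$|nG(n)-e^b(G*G*\kappa)(n)|\le C_M\theta^{1/4}\sum_{x+y+t=n}\kappa(t)\,(G(x)G(y))^{3/4}(u(x)u(y))^{1/4}.\tag{4.3}$$
For $J=0$ and $b=0$ this is the identity $nu(n)=(u*u*\kappa)(n)$.

Denote Laplace transforms by hats. Put $v=e^b\hat G(s)/\hat u(s)$ and $z=\log\hat u(s)$. As $s$ decreases from $\infty$ to $0$, $z$ runs over $(0,\infty)$, and $v$ starts from $e^b$. Since $-\hat u'=\hat\kappa\hat u^2$, (4.3) and Hölder's inequality give
$$\Big|\frac{d\log v}{dz}-(v-1)\Big|\le\epsilon_1\sqrt v,\qquad \epsilon_1=C'_M\theta^{1/4}.$$
If $v$ ever exceeds $1+3\epsilon_1$, it is unbounded, which contradicts $v\le M^2$. If it ever falls below $1-3\epsilon_1$, it decays exponentially in $z$. Then $d\log\hat G/dz\le v+\epsilon_1\sqrt v$ is integrable, so $\hat G(0)<\infty$.

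Two conclusions follow. First, $e^b\le2$ and $\sum_{x\le n}G(x)\le CU(n)$, with $C$ independent of $M$. Second,
$$\hat G(0)=\infty\quad\Longrightarrow\quad b=O(\epsilon_1)\ \text{ and }\ \hat G/\hat u=1+O(\epsilon_1)\text{ on }(0,\infty).\tag{4.4}$$

*Step 3: $G\le\frac M2u$.* Let $\Sigma_n=\sum_{x<n}G(x)$ and $\varepsilon\le\frac13$. Split the convolution according to whether $t>\varepsilon n$. If $t\le\varepsilon n$, one of $x,y$ is at least $n/3$. Also $\sum_{t\le\varepsilon n}\kappa(t)\le C\varepsilon^{(1-\alpha)/2}n/U(n)$. Hence
$$\frac{(G*G*\kappa)(n)}{nu(n)}\le C(\varepsilon)\Big(\frac{\Sigma_n}{U(n)}\Big)^2+C\varepsilon^{(1-\alpha)/2}\,\frac{\Sigma_n}{U(n)}\max_{m<n}\frac{G(m)}{u(m)}.\tag{4.5}$$
The right side of (4.3) is $O_M(\theta^{1/4})nu(n)$. Choosing $\varepsilon$, then $M$, then $\theta$, proves the claim.

*Step 4: choice of $b$.* The function $M(b)=\sup_nG_b(n)/u(n)$ is convex, nondecreasing and lower semicontinuous. It is at most $1$ at $b=-\sum|J_k|$. Take the largest $b$ with $M(b)\le M$. By Step 3, $M(b)\le M/2$.

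Suppose that $\hat G(0)<\infty$. We have
$$G_{b+\lambda}(n)=e^\lambda\sum_{\max A=n}(e^\lambda-1)^{|A|-1}G_b(A).\tag{4.6}$$
Here $G_b(A)\le e^{|A|\sum k|J_k|}\prod_{\text{gaps}}G(t)$. Moreover $G^{*r}(n)\le Cr^2\hat G(0)^{r-1}Mu(n)$, because one of the $r$ parts is at least $n/r$. So $M(b+\lambda)<\infty$ for small $\lambda>0$. By convexity $M(\cdot)$ is continuous at $b$, which contradicts maximality. Thus the conclusion of (4.4) holds.

*Step 5: asymptotics.* Take any sequence of couplings with $\theta\to0$, and any sequence of integers $n$. If $n$ stays bounded, then $G(n)/u(n)\to1$ because $b$ and $J$ tend to $0$.

Suppose $n\to\infty$. By (4.4), the measure with masses $G(x)/U(n)$ at the points $x/n$ converges vaguely to $d(x^\alpha)$, as does the one built from $u$. So the terms with $t>\varepsilon n$ in $G*G*\kappa$ and in $u*u*\kappa$ are asymptotically equal. The other terms are $O(\varepsilon^{(1-\alpha)/2})nu(n)$. By (4.3), $G(n)/u(n)\to1$.

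Thus $G/u\to1$ uniformly, and Step 1 makes the $\nu_n$ regular with a fixed constant. Finally $G(A)=\prod G(n_i)\cdot Ee^H$, where $|H|\le V$ and the expectation is under $\bigotimes\nu_{n_i}$. Lemma 4.2 and Jensen's inequality give $|\log Ee^H|\le C\theta|A|$. ∎

## 5. Proofs of Theorems 2.1 and 2.2

In Sections 5 and 6, $J=\beta^2\rho$ and $\beta\to0$. The integer $\ell$ exceeds a constant $\ell_0$ and satisfies $\beta^2D(\ell)\le C_*$ for a fixed $C_*$. All terms $o(1)$ are uniform in $\ell$. By dominated convergence,
$$\theta:=\theta_\ell(J)\le\sum_k|\rho_k|\min(\beta^2D(k),C_*)\to0 .$$
Apply Proposition 4.3 to $J\mathbf 1_{\{k\le\ell\}}$. Call $b_\ell$ the resulting parameter and put $h_\ell=b_\ell-\beta^2/2$. From now on $G$ and $\nu$ refer to this truncated model.

### 5.1. Independent blocks

Cut $\mathbb N$ into blocks $((j-1)\ell,j\ell]$. Give each block its own independent sequences $\eta,\eta'$ of i.i.d. standard Gaussian variables. Fix $\varepsilon_0>0$. We define two fields.

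Choose $M$ such that $f(\vartheta)\le\Upsilon+\varepsilon_0+\frac M2|1-e^{i\vartheta}|^2$, and set
$$\xi^+_s=\sqrt{\Upsilon+\varepsilon_0}\,\eta_s+\sqrt M(\eta'_{s+1}-\eta'_s).$$
Each edge $\{s,s+1\}$ meets at most two blocks, so $\operatorname{Cov}\xi^+\ge\operatorname{Cov}\omega$ as quadratic forms.

If $\Upsilon=0$, set $\xi^-=0$. Otherwise take $\varepsilon_0<\Upsilon$. Let $p_k\propto(\sin(\epsilon k)/k)^2$ be a probability on $\mathbb Z$. Its Fourier transform is supported in $[-2\epsilon,2\epsilon]$, so $(\Upsilon-\varepsilon_0/2)|\hat p|^2\le f$ for small $\epsilon$. Put $a_k=\sqrt{\Upsilon-\varepsilon_0/2}\,p_k\mathbf 1_{\{|k|\le k_0\}}$, with $k_0$ so large that $\bar a=\sum a_k$ satisfies $\bar a^2\ge\Upsilon-\varepsilon_0$. Set
$$\xi^-_s=\sum_ka_k\eta_{s+k}.$$
Its covariance lies entrywise below a covariance that lies below $\operatorname{Cov}\omega$ as a quadratic form.

For $x\le y$ in one block, write $\bar\sigma=\sigma\cup\{x\}$ and
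$$Z_t^\pm(x,y)=G(y-x)\,\nu_{x,y}\big[e^{t|\bar\sigma|/U(\ell)}\mathcal E_{\xi^\pm}(\bar\sigma)\big].$$
For any weights $Z(x,y)$ that are i.i.d. over blocks, put
$$\mathcal Z_n(Z)=\sum\ \prod_{i=1}^rK(x_i-y_{i-1})Z(x_i,y_i)\cdot K(n\ell+1-y_r),\qquad\Phi(Z)=\limsup_n\frac{\mathbb E\log\mathcal Z_n(Z)}{n\ell}.$$
The sum runs over *skeletons*: $r\ge0$, $y_0=0$, and pairs $x_i\le y_i$ in blocks $j_1<\dots<j_r\le n$. We write $g_i=j_i-j_{i-1}$, with $j_0=0$.

**Proposition 5.1.** *Fix $\varepsilon,t_0>0$. For small $\beta$ and $|t|\le t_0$,*
$$\Phi(e^{-\varepsilon}Z_t^+)\le F(\beta,h_\ell+t/U(\ell))\le\Phi(e^\varepsilon Z_t^-).$$
*The same holds for $F^a$ when $\xi^\pm$ are replaced by $0$.*

*Proof.* Take size $n\ell+1$ and drop the energy of the last site. For nonnegative weights $m$, the quantity $\mathbb E\log\sum m(\sigma)\mathcal E_\xi(\sigma)$ decreases when the covariance of $\xi$ increases. For the order of quadratic forms this is conditional Jensen. For the entrywise order it is Kahane's inequality [12]. So we may replace $\omega$ by $\xi^+$ in the lower bound and by $\xi^-$ in the upper bound.

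Decompose according to the first and last contacts $x_i,y_i$ in each visited block. This gives $\mathcal Z_n(Z_t^\pm)$ with an extra factor $e^H$ on each path, where $|H|\le V+(2\theta+|b_\ell|)r$.

On $\{|H|\le\varepsilon r\}$, this factor lies between $e^{-\varepsilon r}$ and $e^{\varepsilon r}$. On the complement, use $e^{|H|}\le e^{(p+1)|H|-p\varepsilon r}$. By Cauchy–Schwarz, (4.2) and Lemma 4.2, for fixed $p$ and small $\beta$, the expected weight of these paths, with or without $e^H$, is at most
$$\sum_{\text{skeletons}}(C(t_0)e^{-p\varepsilon})^r\prod_iK(x_i-y_{i-1})u(y_i-x_i)\cdot K(n\ell+1-y_r).$$
For large $p$ this is at most $u(n\ell+1)\le1$. Every partition function involved is at least $K(n\ell+1)$. By Jensen's inequality, these paths change $\mathbb E\log$ by $O(\log n)$. ∎

### 5.2. Comparison with i.i.d. disorder

**Lemma 5.2.** *Let $\sigma,\sigma'$ be independent, each with law $\nu_m$ or $P_{0,m}$, where $m\le\ell$. Uniformly in $m$:*

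- *(a) $\beta^2(O_k-O_0)\to0$ in $L^2$ for fixed $k$;*
- *(b) a bounded continuous function of $(\beta^2O_0,|\sigma|/U(\ell),|\sigma'|/U(\ell))$ has the same expectation as under $P_{0,m}^{\otimes2}$, up to $o(1)$.*

*Proof.* By Proposition 4.3, each fixed mixed moment of the overlaps and cardinalities is $1+o(1)$ times its value under $P_{0,m}^{\otimes2}$. By (4.2), the normalized variables have bounded exponential moments near $0$. Their subsequential limits are therefore determined by their moments, which gives (b).

For (a) we may work under $P_{0,m}^{\otimes 2}$. With $\psi(s,s')=P_{0,m}(s,s'\in\tau)$, we have $EO_jO_k=\sum\psi(s,s')\psi(s+j,s'+k)$. If $0,s,s',m$ are at mutual distances at least $R$, the ratio of the two factors tends to $1$ as $R\to\infty$. The other terms total $O(RD(\ell))=o(\beta^{-4})$. ∎

Let $f_\pm$ be positive functions on a block. Assume $f_-(x')\ge cf_-(x)$ for $x'\le x$, and $f_+(y')\ge cf_+(y)$ for $y'\ge y$. Then the probability $\pi(x,y)\propto f_-(x)u(y-x)f_+(y)$ satisfies
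$$\pi(y-x\le\varepsilon\ell)\le CU(\varepsilon\ell)/U(\ell),\qquad\varepsilon\le\tfrac14.\tag{5.1}$$
Indeed, if $x$ is in the left half of the block, compare with the pairs $(x,y')$ having $y'-x\in[\ell/4,\ell/2]$. Otherwise $y$ is in the right half, and we move $x$ instead. We choose $\ell_0$ and $\varepsilon_1$ so that $\pi(y-x>\varepsilon_1\ell)\ge\frac12$.

**Proposition 5.3.** *Fix $\zeta,t_0>0$. Put $\tilde\beta=\sqrt\Upsilon\beta$ if $\alpha\in(\frac12,1)$, and $\tilde\beta=0$ if $D(\infty)<\infty$. In these two cases, for small $\beta$ and $|t|\le t_0$,*
$$F^{\rm iid}\Big(\tilde\beta,\frac{t-\zeta}{U(\ell)}\Big)\le F\Big(\beta,h_\ell+\frac t{U(\ell)}\Big)\le F^{\rm iid}\Big(\tilde\beta,\frac{t+\zeta}{U(\ell)}\Big).$$
*For every $\alpha\in(0,1)$, the same holds for $F^a$ with $\tilde\beta=0$. In particular,*
$$h_c^a(\beta)=h_\ell+o(1/U(\ell)).\tag{5.2}$$

*Proof.* Define $\tilde Z_t$ like $Z_t^\pm$, using $u$, $P_{x,y}$ and the field $(\tilde\beta/\beta)\eta$. Then $\Phi(\tilde Z_t)=F^{\rm iid}(\tilde\beta,t/U(\ell))$. Let $X_t^\pm(x,y)$ and $\tilde X_t(x,y)$ be the weights divided by $u(y-x)$. The constants below do not depend on $\varepsilon_0$, although the required smallness of $\beta$ does.

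*Closeness in $L^2$.* Up to a factor $1+o(1)$, each second moment of the pair $(X_t^\pm,\tilde X_t)$ equals
$$E\exp\Big(\beta^2\sum_k\Gamma_kO_k+t(|\bar\sigma|+|\bar\sigma'|)/U(\ell)\Big)$$
for a finitely supported kernel $\Gamma$. If $\alpha>\frac12$, then $|\sum\Gamma_k-\Upsilon|\le\varepsilon_0$, and all exponential moments are bounded. If $D(\infty)<\infty$, the overlap term is negligible by (4.2). In the annealed case it is absent. Lemma 5.2 therefore gives
$$\|X_t^\pm-\tilde X_t\|_2^2\le C\varepsilon_0+o(1).\tag{5.3}$$

*Negative moments.* We use Talagrand's concentration argument, as in [13]. Let $X$ be one of these variables. The same computation bounds $\mathbb EX^2$ and $\mathbb E|\nabla X|^2$, the gradient being in $(\eta,\eta')$. Also $\mathbb EX\ge c$. By Paley–Zygmund and Markov, the set $\mathcal A=\{X\ge c/2,\ |\nabla\log X|\le C\}$ has probability bounded below. Since $\log X$ is convex, $\log X\ge\log(c/2)-C\operatorname{dist}(\cdot,\mathcal A)$. Gaussian concentration gives $\mathbb EX^{-2}\le C$.

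*Replacing one block.* Fix the weights of all other blocks. Then $\mathcal Z_n$ is a constant multiple of $z+\langle X\rangle$, where $z>0$, $\langle X\rangle=\sum\pi(x,y)X(x,y)$, and $\pi$ is as in (5.1). By convexity, (5.3) and the moment bounds pass to $\langle X\rangle$. For positive $Y,Y'$ with $\mathbb EY'^{-2}\le C$,
$$\mathbb E\log(z+Y)-\mathbb E\log(z+Y')\le\mathbb E\frac{Y-Y'}{z+Y'}\le\frac{C'\|Y-Y'\|_2}{1+z}.$$
Replacing $e^{\mp\varepsilon}X_t^\pm$ by $\tilde X_t$ thus changes the expected logarithm by at most $C(\varepsilon+\sqrt{\varepsilon_0}+o(1))/(1+z)$.

Now let $Y=\langle\tilde X_{t+\zeta}\rangle-\langle\tilde X_t\rangle\ge0$. When $y-x>\varepsilon_1\ell$, the variable $|\bar\sigma|/U(\ell)$ has mean bounded below and bounded second moment. So $\mathbb EY\ge c(\zeta)$, and Cauchy–Schwarz gives
$$\mathbb E\log\frac{z+\langle\tilde X_{t+\zeta}\rangle}{z+\langle\tilde X_t\rangle}\ge\mathbb E\frac{Y}{z+\langle\tilde X_{t+\zeta}\rangle}\ge\frac{(\mathbb EY)^2}{\mathbb E[Y(z+\langle\tilde X_{t+\zeta}\rangle)]}\ge\frac{c'(\zeta)}{1+z}.$$
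The same holds between $t-\zeta$ and $t$. For small $\varepsilon,\varepsilon_0$ this gain exceeds the error, whatever $z$ is. Replacing the blocks one at a time gives $\Phi(\tilde Z_{t-\zeta})\le\Phi(e^{-\varepsilon}Z^+_t)$ and $\Phi(e^\varepsilon Z_t^-)\le\Phi(\tilde Z_{t+\zeta})$. Proposition 5.1 concludes. ∎

*Proof of Theorem 2.1.* For small $\beta$, every $\ell\ge\ell_0$ satisfies $\beta^2D(\ell)\le1$. Given a small $\Delta$, choose $\ell$ with $\Delta U(\ell)\in[1,2]$. Apply Proposition 5.3 and (5.2). ∎

*Proof of Theorem 2.2.* Take the largest $\ell$ with $\beta^2D(\ell)\le1$. By (1.1), $U(\ell)\Delta_c^{\rm iid}(\sqrt\Upsilon\beta)$ is bounded. Proposition 5.3 and (5.2) give $\Delta_c(\beta)=\Delta_c^{\rm iid}(\sqrt\Upsilon\beta)+o(1/U(\ell))$. Now use (1.1) again. ∎

## 6. Proof of Theorem 2.3

### 6.1. Upper bound on the shift

Let $\ell$ be the largest integer with $(\Upsilon+2\varepsilon_0)\beta^2D(\ell)\le1$. We show that $\Delta_c(\beta)\le C/U(\ell)$.

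We first prove $\|Z_0^+(x,y)\|_2\le Cu(y-x)$. Put $m=y-x$, $\lambda=M\beta^2$ and $\mu=e^{(\Upsilon+\varepsilon_0+2M)\beta^2}-1$. We must bound
$$\nu_m^{\otimes2}\big[(1+\mu)^{O_0}e^{-\lambda(O_1+O_{-1})}\big].$$
Expand the first factor over sets of common points, and cut both configurations at these points. In the second factor, keep only pairs lying in the same piece. For a fixed small $\varepsilon$, Hölder's inequality and Lemma 4.2 give the bound
$$\frac{C}{\mu u(m)^2}\sum_{r\ge1}k^{*r}(m),\qquad k(n)=(1+o(1))\,\mu u(n)^2\big(\nu_n^{\otimes2}[e^{-\lambda(O_1+O_{-1})}]\big)^{1-\varepsilon}\mathbf 1_{\{1\le n\le\ell\}}.$$
Since $\mu D(\ell)$ is bounded, Lemma 5.2 gives
$$\sum_nk(n)\le\mu\sum_{n=1}^\ell u(n)^2P_{0,n}^{\otimes2}[e^{-2\lambda O_0}]+C\varepsilon+o(1).$$
Let $(S_j)$ be the intersection of two independent renewals. The summand equals $\sum_{j\ge1}e^{-2\lambda j}P(S_j=n)$. Moreover $Ee^{-\varepsilon S_1/\ell}=1-1/\hat D$, where $\hat D=\sum_n u(n)^2e^{-\varepsilon n/\ell}\sim D(\ell)$. Summing the geometric series,
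$$\sum_nk(n)\le\frac{e^\varepsilon\mu}{2\lambda+1/\hat D}+C\varepsilon+o(1)\le e^\varepsilon\frac{\Upsilon+\varepsilon_0+2M}{\Upsilon+2\varepsilon_0+2M}+C\varepsilon+o(1)\le1-c$$
for small $\varepsilon$. One of $r$ parts is at least $m/r$, so $k^{*r}(m)\le Cr^3(1-c)^{r-1}\mu u(m)^2$. This proves the $L^2$ bound.

Let $Y$ be the part of $\sum_{x\le y}Z_0^+(x,y)$ coming from $|\bar\sigma|\ge c_1U(\ell)$. For small $c_1$, both $\mathbb EY$ and $\|Y\|_2$ are of order $\ell U(\ell)\asymp1/K(\ell)$. Call a block good if $Y\ge\mathbb EY/2$. This has probability at least some $p>0$ independent of $\beta$.

Keep only the skeletons that visit exactly the good blocks. We have $K(x_i-y_{i-1})\ge cK(\ell)g_i^{-2}$ and $\sum\log g_i\le n$. Hence $\ell\,\Phi(e^{-1}Z_t^+)\ge p(c_1t-C)-2>0$ for a large constant $t$. Proposition 5.1 and (5.2) give $\Delta_c(\beta)\le C/U(\ell)$.

### 6.2. Fractional moments

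Let $Z=\sum_\iota Z_\iota$ with $Z_\iota\ge0$. Let $\varphi_\iota>0$ be random variables, and let $p_\iota>0$ satisfy $\sum p_\iota\le C$. Bound $Z^{8/9}$ by $\sum Z_\iota^{8/9}$ and apply Hölder's inequality twice. With Jensen's inequality, this gives
$$\mathbb E\log Z\le\log\sum_\iota p_\iota^{-1/8}\|\varphi_\iota^{-1}\|_8\,\mathbb E[\varphi_\iota Z_\iota]+\tfrac18\log C.\tag{6.1}$$
For a set $I$ of visited blocks we use $p_I=\prod(4g_i^2)^{-1}$, which satisfies $\sum_Ip_I\le2$.

**Lemma 6.1.** *Given $C$, there is $\varepsilon>0$ such that the following holds for large $\ell$. Suppose a function $\varphi>0$ of the noise in one block satisfies $\mathbb E\varphi^{-8}\le2$ and*
$$\mathbb E[\varphi Z(x,y)]\le u(y-x)\big(\varepsilon+C\mathbf 1_{\{y-x\le\varepsilon\ell\}}\big).$$
*Then $\Phi(Z)=0$.*

*Proof.* Apply (6.1) with $\varphi_I$ the product of the copies of $\varphi$ over $I$. Let $d(y)$ be the distance from $y$ to the end of its block, with $d(0)=0$. Bound the last jump by $\bar K(d(y_r))$. The skeleton weights are then those of the Markov chain with kernel
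$$K(x-y')u(y-x)\bar K(d(y))/\bar K(d(y')),$$
and each step carries the factor $4g^{1/4}(\varepsilon+C\mathbf 1_{\{y-x\le\varepsilon\ell\}})$.

Given $y'$, we have $P(g>k)\le Ck^{-1/3}$. Given also $g$, the pair $(x,y)$ satisfies (5.1). So the conditional mean of the factor is at most $\frac12$ for small $\varepsilon$. The sum in (6.1) is therefore bounded in $n$. ∎

### 6.3. Lower bound on the shift

Fix $\gamma>1$. Let $\ell_1$ be the smallest integer with $\bar a^2\beta^2D(\ell_1)\ge\gamma^6$, and put $D_1=D(\ell_1)$. Define
$$N=\Big\lceil\frac{D_1}{\ell_1u(\ell_1)^2}\Big\rceil,\quad q=\Big\lceil\frac{3\log N}{\log\gamma}\Big\rceil,\quad\ell_2=N^{c_2}\ell_1,\quad\ell_3=N^3\ell_2,\quad\ell=N\ell_3,$$
where $c_2$ is a large integer. Since $nu(n)^2$ is slowly varying, $N\to\infty$ and $D(\ell)-D_1\le N^{-1+o(1)}D_1$. So $\beta^2D(\ell)$ is bounded. The constants in the terms $C^q$ below do not depend on $c_2$.

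Following [4], consider the statistic
$$\Xi=(\ell D_1^q)^{-1/2}\sum_{S=\{s_0<\dots<s_q\}}v(S)\prod_{s\in S}\eta_s,\qquad v(S)=\prod_{i=1}^qu(s_i-s_{i-1})\mathbf 1_{\{s_i-s_{i-1}\le\ell_1\}}.$$
Here $S$ ranges over subsets of the block enlarged by $k_0$ on each side. Then $\mathbb E\Xi^2\le2$. The weight $\mathcal E_{\xi^-}(\bar\sigma)$ shifts $\eta_s$ by $\beta\chi_s$, where $\chi_s=\sum_ka_k\mathbf 1_{\{s-k\in\bar\sigma\}}$.

Fix $\varepsilon>0$, and let $\sigma$ have law $\nu=\nu_{x,y}$ with $y-x>\varepsilon\ell$. We show that after this shift $\Xi\to\infty$ in probability, uniformly in $x,y$.

*Step 1: the variance.* Given $\sigma$, the variance of $\Xi$ is
$$(\ell D_1^q)^{-1}\sum_{S,S'}v(S)v(S')\sum_{\emptyset\ne B\subset S\cap S'}\ \prod_{s\in S\setminus B}\beta\chi_s\prod_{s\in S'\setminus B}\beta\chi_s .$$
The terms with $B=S$ contribute at most $2$. For the others, let $z=\min B$. Then $v(S)\le P(S\subset\tau_z)$, where $\tau_z$ is a two-sided renewal through $z$, restricted to distance $q\ell_1$ from $z$. Write $\chi(A)=\sum_{s\in A}\chi_s$. For $\lambda\le1$, the $\nu$-mean of these terms is at most
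$$\frac{\lambda^{-2q-2}}{(\beta^2D_1)^q\,\ell}\sum_zE\Big[e^{\lambda\beta^2(|\tau_z\cap\tau'_z|+\chi(\tau_z'))}\big(e^{\lambda\beta^2\chi(\tau_z)}-1\big)\Big].$$
Both $\tau_z$ and $\bar\sigma$ satisfy $\sum_{|B|=k}P(B\subset\cdot)^2\le(CD(\ell))^k$. By Cauchy–Schwarz, all these overlaps, multiplied by $\beta^2$, have bounded exponential moments near $0$.

Take $\lambda$ small and use $e^t-1\le t^{1/2}e^{3t/2}$. Since $\sum_zE\chi(\tau_z)\le CU(\ell)U(q\ell_1)$, the last display is at most
$$C^q\big(\beta^2U(\ell)U(q\ell_1)/\ell\big)^{1/2}\le C^q(\ell_1/\ell)^{1/6}\le1$$
for large $c_2$. Here we used $\beta^2\le C\ell_1/U(\ell_1)^2$. So the $\nu$-mean of the variance is at most $3$.

*Step 2: one piece of trajectory.* Choose $k_1>2k_0$ such that $u(n+j)\ge u(n)/\gamma$ for $n\ge k_1$ and $|j|\le2k_0$. Let $v'$ be $v$ restricted to increments in $[k_1,\ell_1-2k_0]$, and put $Y(\sigma)=\sum_{A\subset\sigma,|A|=q+1}v'(A)$. Expanding each $\chi_s$ gives $\sum_Sv(S)\prod_{s\in S}\chi_s\ge\bar a^{q+1}\gamma^{-q}Y(\sigma)$.

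Call a set *successful* if $Y\ge\gamma^{-q}U(\ell_2)D_1^q$. If $\sigma$ has a successful subset, the shifted mean of $\Xi$ is at least
$$\bar a\gamma^q\beta U(\ell_2)/\sqrt\ell=\gamma^qN^{-5/2+o(1)}\to\infty.\tag{6.2}$$
We claim that for $\ell_2\le m\le\ell_3$,
$$\nu_m(\text{successful})\ge p_0=N^{-o(1)}.\tag{6.3}$$
Let $Y_s$ be the part of $Y$ with $\min A=s$, and let $Y'=\sum_{m/3\le s\le m/2}Y_s$. Proposition 4.3 gives $EY'\ge e^{-o(q)}U(m)D_1^q$. It also shows that pairs $A,A'$ with disjoint spans contribute at most $e^{o(q)}U(m)^2D_1^{2q}$ to $EY'^2$.

The other pairs contribute at most $\sum_sE[Y_s^2\,|\sigma\cap[s-q\ell_1,s+q\ell_1]|]$. Moreover
$$Y_s\le\mathbf 1_{\{s\in\sigma\}}(D_1/\lambda)^q\,E_{\tau_s}e^{\lambda|\tau_s\cap\sigma|/D_1}.$$
Given $s\in\sigma$, the parts of $\sigma$ on the two sides of $s$ are regular. So this contribution is at most $C^qD_1^{2q}U(q\ell_1)U(m)$, which is at most $U(m)^2D_1^{2q}$ for large $c_2$. Paley–Zygmund gives (6.3).

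*Step 3: there are many pieces.* Cut the block into $N$ cells of length $\ell_3$. Call cell $j$ *long* if it contains neither $x$ nor $y$, and its first and last contacts satisfy $y_j-x_j\ge\ell_2$. Denote this event by $\mathcal L_j$.

Apply (4.5) with $J=0$ and $b=-\lambda$, where $0<\lambda\le1$. Then $G\le u$ and $\Sigma_n\le2/\lambda$, so for every small $\varepsilon'$,
$$P_{0,m}[e^{-\lambda|\tau|}]\le C(\varepsilon')(\lambda U(m))^{-2}+C\varepsilon'^{1/4}.\tag{6.4}$$
With Lemma 5.2(b), this gives $|\sigma|\ge N^{-1/20}U(\ell)$ with high probability.

By (4.2) and a union bound, with high probability every cell has at most $N^{1/20}U(\ell_3)$ contacts, and every interval of length $\ell_2$ has at most $N^{1/20}U(\ell_2)$. The cells that are not long then hold at most $3N^{1/20}U(\ell_3)$ contacts in total. Since $U(\ell)=N^{1/2+o(1)}U(\ell_3)$, there are at least $N^{1/3}$ long cells with high probability.

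*Step 4: resampling.* On $\mathcal L_j$, let $H_j$ be the interaction between $\sigma\cap(x_j,y_j]$ and the rest of $\sigma$. Put $\nu^j=e^{-H_j}\mathbf 1_{\mathcal L_j}\nu$. Under $\nu^j$, given $x_j$, $y_j$ and the rest, the piece has law $\nu_{x_j,y_j}$.

We have $\nu[e^{100|H_j|};\mathcal L_j]\le C$. To see this, fix $x_j,y_j$ and the contacts just before and just after them. Apply Lemma 4.2 to the three resulting pieces, and sum using the renewal property of $P$. Hence the event $e^{|H_j|}>N^{1/20}$ has mass $O(N^{-4})$ under both $\nu$ and $\nu^j$.

Let $\mathcal S_j$ be the event that cell $j$ is long and its piece is successful. Let $\mathcal F=\bigcap_i\mathcal S_i^c$ and $\mathcal F_j=\bigcap_{i\ne j}\mathcal S_i^c$. By (6.3), $p_0\nu^j(\mathcal F_j)\le\nu^j(\mathcal F_j\cap\mathcal S_j)$. Passing from $\nu$ to $\nu^j$ and back,
$$\nu(\mathcal F\cap\mathcal L_j)\le p_0^{-1}N^{1/10}\nu(\mathcal F_j\cap\mathcal S_j)+O(N^{-3}).$$
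The events $\mathcal F_j\cap\mathcal S_j$ are disjoint. Summing over $j$ and using Step 3 gives $\nu(\mathcal F)\le N^{1/10-1/3+o(1)}+o(1)\to0$. By (6.2), Step 1 and Chebyshev's inequality, $\Xi\to\infty$ in probability after the shift.

*Step 5: conclusion.* Take $\varphi=\mathbf 1_{\{\Xi\le A\}}+A^{-1/8}\mathbf 1_{\{\Xi>A\}}$ with $A$ a large constant. Then $\mathbb E\varphi^{-8}\le2$. By Cauchy–Schwarz and (4.2), $\mathbb E[\varphi Z_1^-(x,y)]/u(y-x)$ is always bounded. When $y-x>\varepsilon\ell$, it is at most $CA^{-1/8}+o(1)$.

Lemma 6.1 gives $\Phi(eZ_1^-)=0$. By Proposition 5.1 and (5.2), $\Delta_c(\beta)\ge1/(2U(\ell))$.

Since $D$ is slowly varying, this bound and that of Section 6.1 place all limit points of $\beta^2D(\ell(\beta))$ in $[1/(\Upsilon+2\varepsilon_0),\gamma^6/(\Upsilon-\varepsilon_0)]$. Let $\varepsilon_0\to0$ and $\gamma\to1$. If $L\to c_K$, then $D(n)\sim(2\pi c_K)^{-2}\log n$ and $\log U(n)\sim\frac12\log n$, which gives the last formula of the theorem. ∎

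## 7. Proof of Theorem 2.4

Fix $\beta>0$. Here $w$ is the weight at $h=h_c^a(\beta)$, with the full interaction $J=\beta^2\rho$. Since $F^a(\beta,h_c^a)=0$,
$$\sum_\sigma w(\sigma)e^{-s\max\sigma}<\infty\quad\text{for all }s>0.\tag{7.1}$$

### 7.1. Cases (i) and (ii)

*Step 1: classes of trajectories.* Fix $\frac12<\alpha_1<\alpha_2<\min(\alpha,1)$. We will choose large integers $\Lambda,M$, and then $R_0$. Put $R_i=\Lambda^iR_0$, and let $n_R$ be the number of blocks of length $R$ visited by $\sigma$. Take $i_0$ with $\Lambda^{\alpha_1i_0}\ge M\sqrt{R_{i_0}}$. Every $\sigma$ then lies in one of the following classes, and we assign it to one of them:

- (a) $|\sigma|\ge M\sqrt R\,n_R$, where $R=S=R_{i_0}$;
- (b$_i$) $n_S\le\Lambda^{\alpha_1}n_R$, where $R=R_i$, $S=R_{i-1}$ and $1\le i\le i_0$.

We show that $F(\beta,h_c^a+\Delta)=0$ for $\Delta=1/R_{i_0}$. In a given class, let $I$ be the set of visited $R$-blocks, $r=|I|$, and $N_j$ the number of contacts in block $j$. Put $\mathcal P=\sum_jN_j^2/R$ in case (i), and $\mathcal P=|\sigma|/\sqrt R$ in case (ii).

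*Step 2: change of measure.* We claim that, with $A\ge1$ and $c>0$ independent of all large $R$,
$$\mathbb E\log Z_n\le C+\log\Big(1+\sum_{\max\sigma=n}w(\sigma)A^re^{-c\mathcal P}\prod_{i=1}^r g_i^{1/4}\Big).\tag{7.2}$$
The factor $e^{\Delta|\sigma|}\le e^r$ is absorbed in $A^r$.

In case (i), apply (6.1) with labels consisting of the class, $I$, and the integers $m_j=\lfloor N_j/\sqrt R\rfloor$. Take $p_\iota=p_I\prod2^{-m_j-1}$. Let $\varphi_\iota$ be the density of the shift of $\omega$ by $-\psi$, where
$$\psi(s)=\frac{\epsilon}{\sqrt R}\sum_{j\in I}m_j\Big(\frac{\sin(s/R-j)}{s/R-j}\Big)^2 .$$
The spectrum of $\psi$ lies in $[-2/R,2/R]$, where $f\ge\Upsilon/2$. So its squared Cameron–Martin norm, and with it $\log\|\varphi_\iota^{-1}\|_8$, is at most $C\epsilon^2\sum m_j^2$. On the other hand, $\mathbb E[\varphi_\iota\mathcal E_\omega(\sigma)]=e^{-\beta\psi(\sigma)}\le e^{-\beta\epsilon\sum m_j^2/2}$. A small $\epsilon$ gives (7.2).

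In case (ii), first note that $h_c^a(\beta)<0$. Indeed, Jensen's inequality under the renewal law proportional to $K(n)e^{-\lambda n}$, with $\lambda\to0$, gives $h_c^a\le-\frac{\beta^2}2\sum_{k\in\mathbb Z}\rho_ku(|k|)$. Put $\tilde K(\vartheta)=Ee^{i\vartheta\tau_1}$. By Abel summation and Fatou's lemma, the sum is at least
$$\frac1{2\pi}\int_{-\pi}^\pi f\,\frac{1-|\tilde K|^2}{|1-\tilde K|^2}\,d\vartheta>0 .$$
Configurations with $\operatorname{Var}\omega(\sigma)\le|h_c^a|\,|\sigma|/\beta^2$ have total annealed weight at most $1$ at $h_c^a+\Delta$, once $\Delta\le|h_c^a|/2$. Give them one label, with $\varphi=1$.

Label the others by their class and $I$. Write $\omega$ as a moving average of i.i.d. variables $\eta$, with symbol $\sqrt f$, so that $\omega(\sigma)=\sum\chi_s\eta_s$. Let $\varphi_\iota$ lower the variance of $\eta$ to $1-R^{-1/2}$ on the union $\tilde I$ of the visited blocks and their neighbors. Then $\|\varphi_\iota^{-1}\|_8\le C^r$, and
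$$\mathbb E[\varphi_\iota\mathcal E_\omega(\sigma)]=\exp\Big(-\frac{\beta^2}{2\sqrt R}\sum_{s\in\tilde I}\chi_s^2\Big).$$
The Fejér means of $\sqrt f$ converge uniformly, so $\sum_{s\notin\tilde I}\chi_s^2\le o_R(1)|\sigma|$. Since $\sum\chi_s^2=\operatorname{Var}\omega(\sigma)\ge c|\sigma|$, we obtain (7.2).

*Step 3: resampling the long gaps.* Call a gap *long* if it exceeds $S$. The *shape* of $\sigma$ is its sequence of gaps, with the values of the long ones erased. The interaction at distances at most $S$ depends only on the shape.

In case (ii), the remaining interaction is at most $\beta^2|\sigma|\sum_{k>S}|\rho_k|=o_S(1)\sqrt\Lambda\,\mathcal P$ in absolute value.

In case (i), let $\rho^*_k=\sup_{j\ge k}|\rho_j|$ and $\mathcal H=S^{-1}\#\{(s,s')\in\sigma^2:|s-s'|\le S\}$. Then $\mathcal H$ depends only on the shape, and $\mathcal H\le3\Lambda\mathcal P$. Group the contacts into $S$-blocks and apply Cauchy–Schwarz. The remaining interaction is at most $2\beta^2\mathcal H\,S\sum_{d\ge1}\rho^*_{dS}=o_S(1)\mathcal H$.

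Given the shape, let $Q$ make the long gaps i.i.d. with the law of $\tau_1$ given $\tau_1>S$. For large $R_0$, any two configurations with the same shape thus satisfy
$$w(\sigma)e^{-c\mathcal P(\sigma)/2}/Q(\sigma)\le w(\sigma')/Q(\sigma').$$
Multiply by $Q(\sigma')e^{-s\max\sigma'}$ and sum over $\sigma'$. If $\max\sigma=n$, then $E_Qe^{-s\max\sigma'}\ge e^{-\epsilon(s)n}$, where $\epsilon(s)\to0$ as $s\to0$. Now sum over shapes and use (7.1). The contribution of one class to (7.2) is at most $e^{o(n)}$ times the supremum over shapes of
$$E_Q\Big[\mathbf 1_{\rm class}\,A^re^{-c\mathcal P/2}\prod_{\text{long gaps }t}(1+t/R)^{1/4}\Big].\tag{7.3}$$

*Step 4: (7.3) is bounded.* Let $p$ be the number of long gaps, and let $T$ denote one of them. We have $E_Q(T/S)^{\alpha_2}\le C$, uniformly in $S$.

In class (a), $p\le r$ and $\mathcal P\ge Mr$. So (7.3) is at most $1$ for large $M$.

In class (b$_i$), $p\le n_S\le\Lambda^{\alpha_1}r$. Visiting $r$ blocks requires $\sum_{\rm gaps}(t\wedge R)\ge R(r/2-1)$. The short gaps have total length at most $2Sn_S$, which is at most $Rr/4$ for large $\Lambda$. Hence $\sum_{\rm long}(t\wedge R)/R\ge r/4-1$. With $\lambda=4\log(eA)$, it follows that (7.3) is at most
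$$e^\lambda\Big(e^{-\Lambda^{-\alpha_1}}E_Q\big[e^{\lambda(T\wedge R)/R}(1+T/R)^{1/4}\big]\Big)^p\le e^\lambda\Big(e^{-\Lambda^{-\alpha_1}}(1+C_\lambda\Lambda^{-\alpha_2})\Big)^p .$$
Since $\alpha_2>\alpha_1$, this is at most $e^\lambda$ for large $\Lambda$. Thus $\mathbb E\log Z_n\le o(n)$. ∎

### 7.2. Case (iii)

The interaction across any point is now bounded by $\sum k|J_k|$. So $G(A)$ is within a factor $C^{|A|}$ of $\prod_{\rm gaps}G(t)$, and $nG(n)\asymp(G*G*\kappa)(n)$.

By (4.6), $\hat G(0)=\infty$, since otherwise $F^a$ would vanish above $h_c^a$. Applied between $b-\lambda$ and $b$, (4.6) and (7.1) give $\sum_nG_{b-\lambda}(n)\le C/\lambda$ for $0<\lambda\le1$.

Integrating $(1/\hat G)'\asymp(1/\hat u)'$ gives $\hat G\asymp\hat u$, as in [3]. Hence $\sum_{x\le n}G(x)\asymp U(n)$. Then (4.5) and induction on $n$ give $G\le Cu$. The terms $x,y\le n/3$ of the convolution give $G\ge cu$. Therefore
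$$C^{-|A|}u(A)\le G(A)\le C^{|A|}u(A),$$
and the laws $\nu_n$ are regular. In the proof of Proposition 5.1 we now have $|H|\le Cr$. So, for every $\ell$, $F(\beta,h_c^a+1/U(\ell))\le\Phi(e^CZ_1^-)$.

This remains true if $\xi^-$ is multiplied by $\beta'/\beta<1$, which lowers its covariance. Run Section 6.3 with noise strength $\beta'\to0$, the present laws $\nu$, and a large fixed $\gamma$. Step 1 and (6.2) use only regularity. In Step 4, $H_j$ is bounded. Two estimates need a new justification.

First, (6.4) holds for $\nu_m$, with other constants. This follows from (4.5) applied to $G_{b-\lambda}$, using $\sum G_{b-\lambda}\le C/\lambda$.

Second, consider (6.3). Put $\Sigma=\sum_{\min A=0}v'(A)G(A\setminus\{0\})$, so that $\Sigma\ge c^qD_1^q$. Cut only at the two ends of each of $A$ and $A'$. This gives $EY'\asymp U(m)\Sigma$, and pairs with disjoint spans contribute at most $CU(m)^2\Sigma^2$ to $EY'^2$. The other pairs contribute at most $C^qD_1^{2q}U(q\ell_1)U(m)$, as before. So (6.3) holds with a constant $p_0$, if $\gamma>1/c$ and $c_2$ is large.

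Lemma 6.1 allows any constant factor. It gives $\Phi(e^CZ_1^-)=0$ for small $\beta'$, and hence $\Delta_c(\beta)\ge1/U(\ell)>0$. ∎

## References

1. K. S. Alexander, The effect of disorder on polymer depinning transitions, *Comm. Math. Phys.* 279 (2008).
2. K. S. Alexander, N. Zygouras, Quenched and annealed critical points in polymer pinning models, *Comm. Math. Phys.* 291 (2009).
3. Q. Berger, Comments on the influence of disorder for pinning model in correlated Gaussian environment, *ALEA* 10 (2013).
4. Q. Berger, H. Lacoin, Pinning on a defect line: characterization of marginal disorder relevance and sharp asymptotics for the critical point shift, arXiv:1503.07315.
5. Q. Berger, J. Poisat, On the critical curves of the pinning and copolymer models in correlated Gaussian environment, arXiv:1404.5939.
6. Q. Berger, F. L. Toninelli, Hierarchical pinning model in correlated random environment, *Ann. Inst. H. Poincaré Probab. Statist.* 49 (2013).
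7. N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge University Press, 1987.
8. F. Caravenna, F. L. Toninelli, N. Torri, Universality for the pinning model in the weak coupling regime, arXiv:1505.04927.
9. B. Derrida, G. Giacomin, H. Lacoin, F. L. Toninelli, Fractional moment bounds and disorder relevance for pinning models, *Comm. Math. Phys.* 287 (2009).
10. R. A. Doney, One-sided local large deviation and renewal theorems in the case of infinite mean, *Probab. Theory Related Fields* 107 (1997).
11. G. Giacomin, F. L. Toninelli, Smoothing effect of quenched disorder on polymer depinning transitions, *Comm. Math. Phys.* 266 (2006).
12. J.-P. Kahane, Sur le chaos multiplicatif, *Ann. Sci. Math. Québec* 9 (1985).
13. G. R. Moreno Flores, On the (strict) positivity of solutions of the stochastic heat equation, *Ann. Probab.* 42 (2014).
14. J. Poisat, On quenched and annealed critical curves of random pinning model with finite range correlations, arXiv:0903.3704.
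15. J. Poisat, Random pinning model with finite range correlations: disorder relevant regime, arXiv:1111.2476.
16. J. Poisat, Ruelle–Perron–Frobenius operator approach to the annealed pinning model with Gaussian long-range correlated disorder, arXiv:1211.4816.
17. G. Slade, *The Lace Expansion and its Applications*, Lecture Notes in Mathematics 1879, Springer, 2006.
18. J. Song, M. Wang, R. Wei, Scaling limit for the pinning model in correlated Gaussian environment beyond the $L^2$-regime, arXiv:2609.03607.
19. F. L. Toninelli, A replica-coupling approach to disordered pinning models, *Comm. Math. Phys.* 280 (2008).
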